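# Recursion operators for a pencil of supersymmetric fifth order KdV equations and the Lie superalgebra $D(2,1;\alpha)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the fifth order $N=1$ supersymmetric equation of Tian and Liu stays integrable when any multiple of the Manin–Radul super-KdV flow is added to it, although the two flows do not commute. For the whole pencil we obtain a Lax pair in $D(2,1;\alpha)$, where $\alpha$ depends on the spectral parameter, and a hereditary recursion operator in closed form. We classify the symmetries and recursions of the pencil, and show that no other third order term of KdV weight preserves integrability.

---

A recursion operator turns symmetries of an evolutionary system into new symmetries. Such operators usually contain integrations. Even when one has been found, it remains to prove that its iterates produce local and commuting flows.

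The fifth order KdV equation has two inequivalent supersymmetric extensions in the list of Tian and Wang [3]. One belongs to the hierarchy of the Manin–Radul equation $\Phi_t=G$, see [5, 6]. The other is the equation $\Phi_t=F$ of Tian and Liu [2]. Here $\Phi$ is an odd superfield, $u=\mathcal D\Phi$, primes denote $x$-derivatives, and
$$G=\Phi'''+3(u\Phi)',\qquad F=\Phi^{(5)}+10u\Phi'''+15u'\Phi''+5u''\Phi'+15u^2\Phi'+15uu'\Phi .$$
The equation $\Phi_t=F$ has no symmetry of order three. Its sixth order recursion operator was found in [2] and is written in factorised form in [3]. Kiselev, Krutov and Wolf [1] computed it in components with SsTools, using five nonlocal variables. Kiselev and Krutov [4] used those variables to construct an $\mathfrak{sl}(9|8)$-valued zero-curvature representation.

We show that these results concern one member of the integrable pencil
$$\Phi_t=K:=F+5\mu G,\qquad \mu\in\mathbb C. \tag{1}$$
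With the operators
$$A=\partial^2\mathcal D+3\Phi\partial+u\mathcal D+2\Phi',\qquad B=\partial^3\mathcal D+6\Phi\partial^2+4u\partial\mathcal D+8\Phi'\partial+2u'\mathcal D+3\Phi''+9u\Phi$$
of [3], its recursion operator is
$$\mathcal R=A\,\partial^{-1}\Big[(B+5\mu\,\partial\mathcal D+9\mu\Phi)\,\partial^{-1}(A+\mu\mathcal D)+4\mu^2\partial\Big]\mathcal D^{-1}. \tag{2}$$
At $\mu=0$ this is the operator of [2, 3]. We prove that $\mathcal R$ generates a local commuting hierarchy which contains all polynomial symmetries (Theorem 1). It is hereditary and generates all recursions built from finitely many integrations (Theorem 2). The choice of $G$ in (1) is forced (Theorem 3). To our knowledge, the equations with $\mu\ne0$ are new, and so is the link between the Tian–Liu equation and $D(2,1;\alpha)$.

Our methods are adapted from earlier work. We refer to [8] for formal dressing and to [9] for its superspace version. The latter is set in loop algebras of a fixed superalgebra, whereas our superalgebra varies with the spectral parameter. Recursion operators are derived from Lax pairs in [10]. For symbolic calculus we refer to [3, 12, 13], and for the resonance argument of the last section to [14].

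## 1. Notation and definitions

Let $\partial=\partial_x$ and $\mathcal D=\partial_\theta+\theta\partial$, so that $\mathcal D^2=\partial$. Denote by $\mathcal A$ the algebra of complex polynomials in $\Phi,\mathcal D\Phi,\mathcal D^2\Phi,\dots$ Writing $\Phi=\xi+\theta u$, we also regard $\mathcal A$ as the algebra of differential polynomials in the components $\xi$ and $u$.

An odd element $V$ defines an even derivation $\delta_V$ which commutes with $\mathcal D$ and sends $\Phi$ to $V$. Put $[V_1,V_2]=\delta_{V_1}V_2-\delta_{V_2}V_1$.

**Definition 1.** A *symmetry* of $\Phi_t=K$ is an odd $P\in\mathcal A$ with $[K,P]=0$. An operator $\mathcal S$ is a *recursion operator* if $\mathcal S_t=[\ell_K,\mathcal S]$, where $\ell_K$ is the linearization of $K$. It is *hereditary* if, for all odd $Y_1,Y_2$,
$$[\mathcal SY_1,\mathcal SY_2]-\mathcal S[\mathcal SY_1,Y_2]-\mathcal S[Y_1,\mathcal SY_2]+\mathcal S^2[Y_1,Y_2]=0 .$$

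### The weight technique

Set $[\mathcal D]=\frac12$, $[\Phi]=\frac32$ and $[\mu]=2$. Then (1) is homogeneous and $[\mathcal R]=6$. While constructing the hierarchy we treat $\mu$ as an indeterminate. All resulting identities are polynomial in $\mu$, so they hold for each complex value.

### The symbolic technique

The *symbol* of a monomial of degree $d$ is obtained by replacing $\partial^j$ on its $i$-th factor with $k_i^j$ and (anti)symmetrising. Products, $\mathcal D$ and the derivations $\delta_V$ act on symbols by multiplication, substitution of sums for variables, and (anti)symmetrisation. These operations remain defined if partial sums of the $k_i$ are allowed in denominators.

Let $\mathcal N$ be the resulting algebra of nonlocal polynomials without constant term. Since $\partial$ multiplies a symbol by $k_1+\dots+k_d$, both $\partial$ and $\mathcal D$ are invertible on $\mathcal N$. This gives a meaning to (2).

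We also admit in $\mathcal N$ two auxiliary odd superfields, annihilated by every $\delta_V$. They play the role of the linearized fields of [1]. Thus $\mathcal S$ is a recursion operator if $[K,\mathcal SY]=\mathcal S[K,Y]$ for all odd $Y\in\mathcal N$.

The linear part of $K$ is $\omega(\partial)\Phi$. The field-independent part of $\mathcal R$ is $Z(\partial)$. Here
$$\omega(k)=k^5+5\mu k^3,\qquad Z(k)=k^2(k^2+3\mu)^2 .$$
The quadratic part of $K$, with $k$ attached to $\Phi$ and $l$ to $u$, has the symbol
$$U(k,l)=5(k+l)\big(k(2k+l)+3\mu\big).$$
We also need
$$\Delta(k,l)=\omega(k)+\omega(l)-\omega(k+l)=-5kl(k+l)E(k,l),\qquad E(k,l)=k^2+kl+l^2+3\mu .$$
On the conic $E=0$ we have $U=5(k+l)^2(k-l)$. So $kl(k+l)U$ does not vanish identically on any component of the conic.

Put $(k_1,k_2,k_3)=(k,l,-k-l)$. The conic is invariant under permutations of the $k_i$ and under a common change of sign. On it, the six numbers $\pm k_i$ form a fibre of $Z$.

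**Lemma 1.** *Consider a polynomial equation with linear part $\omega(\partial)\Phi$. A symmetry with zero linear part vanishes. A recursion operator with zero field-independent part vanishes.*

*Proof.* The symbol of the part of lowest degree is annihilated by $\sum\omega(k_i)-\omega(\sum k_i)$. For an operator, the variable of its argument is included among the $k_i$. In both cases there are at least two variables, so this factor is a nonzero polynomial. ∎

## 2. Nonlocalities

Formula (2) involves three nonlocal superfields. Namely, $\mathcal RY=Av$, where $\mathcal Dy=Y$ and
$$\chi'=(A+\mu\mathcal D)y,\qquad v'=(B+5\mu\,\partial\mathcal D+9\mu\Phi)\chi+4\mu^2y'. \tag{3}$$
We now derive (3) from a Lax operator.

### The superalgebra

Let $\varkappa_1,\varkappa_2,\varkappa_3$ be variables subject only to $\varkappa_1+\varkappa_2+\varkappa_3=0$. Put
$$c=-(\varkappa_1\varkappa_2+\varkappa_2\varkappa_3+\varkappa_3\varkappa_1),\qquad \zeta=\varkappa_1\varkappa_2\varkappa_3,\qquad z=\zeta^2,$$
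so that $\varkappa_i^3-c\varkappa_i=\zeta$. We identify $c=-\frac34\mu$. The spectral parameter is $z$.

Triples $\varphi=(\varphi_1,\varphi_2,\varphi_3)$ of rational functions of the $\varkappa_i$ are multiplied componentwise. Set $\operatorname{tr}\varphi=\sum\varphi_i$ and $(\varphi\times\vartheta)_i=\varphi_j\vartheta_k+\varphi_k\vartheta_j$, where $\{i,j,k\}=\{1,2,3\}$. Then
$$\varphi\times\vartheta=2\varphi\vartheta-\operatorname{tr}(\varphi\vartheta)-\varphi\operatorname{tr}\vartheta-\vartheta\operatorname{tr}\varphi+\operatorname{tr}\varphi\operatorname{tr}\vartheta. \tag{4}$$
We use the triples
$$\lambda=\varkappa^2,\qquad \nu=\lambda-c=\zeta/\varkappa,\qquad \psi=1/\nu,\qquad \sigma=\tfrac12\lambda\nu=\tfrac12z\psi .$$
They satisfy $\lambda\nu^2=z$ and
$$\begin{gathered}\operatorname{tr}\psi=0,\qquad \operatorname{tr}\lambda=2c,\qquad \operatorname{tr}(\lambda\psi)=3,\qquad \operatorname{tr}\psi^2=2c/z,\\ \psi\times1=-\psi,\qquad \psi\times\lambda=-1,\qquad \psi\times\psi=2\nu/z .\end{gathered} \tag{5}$$

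Let $\mathbb V$ be the standard $\mathfrak{sl}_2$-module, with basis $\epsilon_\pm$ and symplectic form $\langle\epsilon_+,\epsilon_-\rangle=1$. For $a,b\in\mathbb V$ define $ab\in\mathfrak{sl}_2$ by $(ab)(\cdot)=\langle a,\cdot\rangle b+\langle b,\cdot\rangle a$. Consider $\mathfrak{sl}_2^{\oplus3}\oplus\mathbb V^{\otimes3}$ with the odd bracket
$$[a_1\otimes a_2\otimes a_3,\;b_1\otimes b_2\otimes b_3]=\sum_i\sigma_i\langle a_j,b_j\rangle\langle a_k,b_k\rangle\,(a_ib_i)_i ,$$
where the outer index $i$ marks the copy of $\mathfrak{sl}_2$. This is a Lie superalgebra precisely when $\operatorname{tr}\sigma=0$, see [11]. The condition holds here, and we obtain $D(2,1;\alpha)$ with $\alpha=\varkappa_1/\varkappa_2$. It has an even invariant form $(\,,\,)$. This form is $\sigma_i^{-1}$ times the trace form on the $i$-th copy of $\mathfrak{sl}_2$, and a constant multiple of $\langle\,,\rangle^{\otimes3}$ on the odd part.

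Let $e_i,h_i,f_i$ be the standard generators, and put $\mathbf e(\varphi)=\sum\varphi_ie_i$ and $\mathbf e=\mathbf e(1)$. Define $\mathbf h(\varphi)$ and $\mathbf f(\varphi)$ likewise. Put
$$\mathbf w=\epsilon_+^{\otimes3},\qquad \mathbf s=\epsilon_-^{\otimes3},\qquad \mathbf a(\varphi)=[\mathbf f(\varphi),\mathbf w],\qquad \mathbf b(\varphi)=[\mathbf e(\varphi),\mathbf s].$$
Besides these and the relations of $\mathfrak{sl}_2^{\oplus3}$, the nonzero brackets are
$$\begin{aligned}
&[\mathbf e(\varphi),\mathbf b(\vartheta)]=\mathbf a(\varphi\times\vartheta), &&[\mathbf e(\varphi),\mathbf a(\vartheta)]=\operatorname{tr}(\varphi\vartheta)\mathbf w,\\
&[\mathbf f(\varphi),\mathbf a(\vartheta)]=\mathbf b(\varphi\times\vartheta), &&[\mathbf f(\varphi),\mathbf b(\vartheta)]=\operatorname{tr}(\varphi\vartheta)\mathbf s,\\
&[\mathbf h(\varphi),\mathbf a(\vartheta)]=\mathbf a\big((\operatorname{tr}\varphi-2\varphi)\vartheta\big), &&[\mathbf h(\varphi),\mathbf w]=(\operatorname{tr}\varphi)\mathbf w,\\
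&[\mathbf h(\varphi),\mathbf b(\vartheta)]=\mathbf b\big((2\varphi-\operatorname{tr}\varphi)\vartheta\big), &&[\mathbf h(\varphi),\mathbf s]=-(\operatorname{tr}\varphi)\mathbf s,\\
&[\mathbf a(\varphi),\mathbf a(\vartheta)]=-2\mathbf e\big(\sigma(\varphi\times\vartheta)\big), &&[\mathbf w,\mathbf b(\vartheta)]=2\mathbf e(\sigma\vartheta),\\
&[\mathbf b(\varphi),\mathbf b(\vartheta)]=2\mathbf f\big(\sigma(\varphi\times\vartheta)\big), &&[\mathbf s,\mathbf a(\vartheta)]=-2\mathbf f(\sigma\vartheta),\\
&[\mathbf a(\varphi),\mathbf b(\vartheta)]=\mathbf h\big(\sigma(\operatorname{tr}(\varphi\vartheta)-2\varphi\vartheta)\big), &&[\mathbf w,\mathbf s]=-\mathbf h(\sigma).
\end{aligned}$$

The ring $\mathcal O=\mathbb C[c,\lambda]$ is free over $\mathbb C[c,z]$ with basis $1,\lambda,\lambda\nu$. The module $\psi\mathcal O\supset\mathcal O$ has the bases $\psi,1,\lambda$ and $\psi,1,\nu$.

**Lemma 2.** *The free $\mathbb C[c,z]$-module*
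$$\mathfrak g_+=\mathbf e(\mathcal O)\oplus\mathbf h(\mathcal O)\oplus\mathbf f(\mathcal O)\oplus\mathbb C[c,z]\mathbf w\oplus\mathbb C[c,z]\mathbf s\oplus\mathbf a(\psi\mathcal O)\oplus\mathbf b(\psi\mathcal O)$$
*of rank $(9|8)$ is closed under the bracket.*

*Proof.* By (5), the trace maps $\psi\mathcal O$ to $\mathbb C[c,z]$. Hence $\mathcal O\times\psi\mathcal O\subset\psi\mathcal O$ by (4). Also $\sigma\psi\mathcal O\subset\mathcal O$.

If $\varphi,\vartheta\in\psi\mathcal O$, then $\varphi\vartheta\in\mathbb C[c,z]\psi^2+\psi\mathcal O$. Since $\sigma(2\psi^2-\operatorname{tr}\psi^2)=1$, we get $\sigma(2\varphi\vartheta-\operatorname{tr}(\varphi\vartheta))\in\mathcal O$. By (4), $\sigma(\varphi\times\vartheta)\in\mathcal O$ as well. This covers all the brackets. ∎

### The Lax operator

**Definition 2.** Put
$$Q=\mathbf b(\psi)+\mathbf w,\qquad \mathcal L=\mathcal D+Q-\Phi\,\mathbf e .$$

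Coefficients are written to the left of the generators, and the usual sign rule applies. From (5),
$$\Lambda:=\tfrac12[Q,Q]=\mathbf f(1)+\mathbf e(\lambda).$$
Give $\varkappa_i$ and $f_i$ weight $1$, give $e_i$ weight $-1$, and give $\mathbf w$ weight $\frac12$. This grades $\mathfrak g_+$, with $[z]=6$ and $[\mathbf s]=\frac72$. The operator $\mathcal L$ is homogeneous of weight $\frac12$.

In the next lemma the coefficients may lie in $(\mathbb C\oplus\mathcal N)[\mu,z]$ or in $\mathcal A[\mu]((z^{-1}))$.

**Lemma 3.** *The even elements $X$ for which $[\mathcal L,X]$ is a multiple of $\mathbf e$ correspond bijectively to the solutions $(v,\chi,y)$ of (3). The correspondence $X=X(v,\chi,y)$ is given by linear differential operators polynomial in $z$, and*
$$2[\mathcal L,X(v,\chi,y)]=(64z\,\mathcal Dy-Av)\,\mathbf e. \tag{6}$$

*Proof.* Write
$$X=\mathbf f(p)+\mathbf h(q)+\mathbf e(r)+\gamma\mathbf s+\mathbf b(\beta)+\mathbf a(\eta)+\tau\mathbf w,$$
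with $p,q,r$ even and $\gamma,\beta,\eta,\tau$ odd. The equation $\mathcal DX+[Q,X]-\Phi[\mathbf e,X]=\Xi\,\mathbf e$ has the components
$$\begin{aligned}
(\mathbf f)\quad&\mathcal Dp=2\sigma(\psi\times\beta), &(\mathbf s)\quad&\mathcal D\gamma=\operatorname{tr}(\psi p),\\
(\mathbf b)\quad&\mathcal D\beta=\psi(2q-\operatorname{tr}q)+\Phi\gamma, &(\mathbf h)\quad&\mathcal Dq=\sigma\big(\operatorname{tr}(\psi\eta)-2\psi\eta-\gamma\big)+\Phi p,\\
(\mathbf a)\quad&\mathcal D\eta=p+\psi\times r+\Phi(1\times\beta), &(\mathbf e)\quad&\mathcal Dr-2\sigma\beta-\tau\lambda+2\Phi q=\Xi,\\
(\mathbf w)\quad&\mathcal D\tau=\operatorname{tr}q+\Phi\operatorname{tr}\eta .
\end{aligned}$$
Expand $p=p_0+p_1\lambda+p_2\lambda\nu$, and likewise $q$ and $r$. Expand $\beta=\beta_0\psi+\beta_1+\beta_2\lambda$ and $\eta=\eta_0\psi+\eta_1+\eta_2\nu$.

By (5), equations $(\mathbf f)$, $(\mathbf s)$ and $(\mathbf b)$ are equivalent to
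$$\beta_0=\tfrac12\mathcal Dp_0,\quad \beta_1=-\mathcal Dp_1,\quad \beta_2=-\mathcal Dp_2,\quad 3p_1=\mathcal D\gamma-2cp_2,\quad q=-\tfrac12(p'+\lambda\Phi\gamma).$$
Since $\sigma(\operatorname{tr}(\psi\eta)-2\psi\eta)=-\eta_0-\eta_1\lambda+\frac12\eta_2\lambda\nu$, equation $(\mathbf h)$ reads
$$\eta_0=\tfrac12\mathcal Dp_0'+\Phi p_0,\qquad \eta_1=\tfrac12\mathcal Dp_1'+\Phi p_1+\tfrac12\mathcal D(\Phi\gamma),\qquad \eta_2=\gamma-\mathcal Dp_2'-2\Phi p_2 .$$
In $(\mathbf a)$ we use
$$p=zp_2\psi+p_0+cp_1+p_1\nu,\quad \psi\times r=-r_0\psi-r_1+2r_2\nu,\quad 1\times\beta=-\beta_0\psi+2\beta_1+c\beta_2-\beta_2\nu .$$
This gives
$$\begin{aligned}
r_0&=zp_2-\tfrac12p_0''-up_0+\tfrac12\Phi\mathcal Dp_0,\\
r_1&=p_0+cp_1-\tfrac12p_1''-up_1-\Phi\mathcal Dp_1-c\Phi\mathcal Dp_2-\tfrac12(\Phi\gamma)',\\
r_2&=p_1+cp_2-\tfrac12p_2''-up_2+\tfrac12\Phi\mathcal Dp_2 .
\end{aligned}$$
Next, $2\sigma\beta=z\beta_2+\beta_0\lambda+(\beta_1+c\beta_2)\lambda\nu$. The three components of $(\mathbf e)$ are therefore
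$$\Xi=2z\mathcal Dp_2-\tfrac12Ap_0,\qquad \tau=\mathcal Dr_1-\tfrac12\mathcal Dp_0-\Phi p_1',\qquad Ap_2=4\mathcal D(p_1+cp_2).$$
So $X$ is determined by $p_0,\gamma,p_2$. The last of the three equations is equivalent to
$$4\gamma'=3(A+\mu\mathcal D)p_2. \tag{7}$$

Finally, $\operatorname{tr}q=3q_0+2cq_1$ and $\operatorname{tr}\eta=3\eta_1-c\eta_2$. Equation $(\mathbf w)$ becomes
$$\begin{aligned}4p_0'={}&p_1'''+4up_1'+2u'p_1+2\Phi'\mathcal Dp_1+3\Phi\mathcal Dp_1'+(\Phi\gamma)''+3u\Phi\gamma\\&-4c(p_1'+\Phi\gamma)+2c\Phi'\mathcal Dp_2+4c\Phi\mathcal Dp_2' .\end{aligned}$$
Eliminate $p_1$ and use $\mathcal DAp_2=p_2'''+4up_2'+2u'p_2-\Phi'\mathcal Dp_2-3\Phi\mathcal Dp_2'$. We obtain
$$12p_0'=B\gamma-4c\mathcal D\gamma'-12c\Phi\gamma+8c^2p_2'-2c\,\mathcal DAp_2 .$$
By (7), the right-hand side equals $(B+5\mu\,\partial\mathcal D+9\mu\Phi)\gamma+3\mu^2p_2'$. The substitution $p_0=v$, $\gamma=12\chi$, $p_2=16y$ now gives (3) and (6). ∎

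**Example 1** (the Lax pair). We have $B\Phi=(u''+3u^2+3\Phi\Phi')'$. Hence (3) has the solution
$$y=\tfrac12,\qquad \chi=\Phi,\qquad v=v_5:=u''+3u^2+3\Phi\Phi'+5\mu u .$$
Direct expansion gives $Au=G$ and $A(u''+3u^2+3\Phi\Phi')=F$, so $Av_5=K$. By (6), equation (1) is equivalent to
$$\mathcal L_t=[\mathcal L,M_5],\qquad M_5=2X(v_5,\Phi,\tfrac12).$$

**Remark 1.** At $\mu=0$ the ratio $\alpha=\varkappa_1/\varkappa_2$ is a primitive cube root of unity. For this value, $D(2,1;\alpha)$ has an automorphism permuting its three copies of $\mathfrak{sl}_2$ cyclically, see [15]. The algebra $\mathfrak g_+[z^{-1}]$ is then a loop algebra twisted by such an automorphism. For $\mu\ne0$, the value of $\alpha$ varies with $z$.

The next lemma will give all the commutation relations.

**Definition 3.** An odd $V\in\mathcal N[\mu,z]$ is a *Lax field* if $\delta_V\mathcal L=[\mathcal L,X]$ for an even $X\in(\mathbb C\oplus\mathcal N)\otimes\mathfrak g_+$. We call the field-independent part of $X$ its *constant term*.

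Since $\delta_V\mathcal L=-V\mathbf e$, Lemma 3 shows that the Lax fields with zero constant term are exactly the elements $(64z-\mathcal R)Y$ with odd $Y\in\mathcal N[\mu,z]$.

**Lemma 4.** *Let $V_1,V_2$ be Lax fields whose constant terms commute. Write $[V_1,V_2]=\sum_j(64z)^jN_j$, with $N_j$ independent of $z$. Then $\sum_j\mathcal R^jN_j=0$.*

*Proof.* By the Jacobi identity,
$$\delta_{[V_1,V_2]}\mathcal L=\big[\mathcal L,\ \delta_{V_1}X_2-\delta_{V_2}X_1+[X_1,X_2]\big].$$
The second argument is polynomial in $z$ by Lemma 2, and its constant term is zero. Hence $[V_1,V_2]=(64z-\mathcal R)Y$ with $Y$ polynomial in $z$. Replacing $64z$ by $\mathcal R$, acting from the left, annihilates this expression. ∎

## 3. Symmetries

**Definition 4.** Put $K_1=\Phi'$, $K_5=K$ and $K_{n+6}=\mathcal RK_n$. In this section $n$ and $m$ range over the positive integers congruent to $\pm1$ modulo $6$.

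**Theorem 1.** *The following statements hold for every $\mu\in\mathbb C$.*

1. *Each $K_n$ is local: $K_n=\mathcal Dy_n=Av_n$ with $y_n,v_n\in\mathcal A$. Its flow has a Lax form $\mathcal L_t=[\mathcal L,M_n]$ with $M_n\in\mathcal A\otimes\mathfrak g_+$.*
2. *All these flows commute: $[K_n,K_m]=0$.*
3. *The element $y_n+\mu v_n$ is the variational derivative of a density $\rho_n\in\mathcal A$ conserved by all the flows. The $\rho_n$ are linearly independent modulo $\mathcal D\mathcal A$.*
4. *Every symmetry of (1) is a linear combination of the $K_n$.*

*Proof.* **Dressing.** Put $\mathfrak g=\mathfrak g_+[z^{-1}]$. The element $\Lambda_i=f_i+\lambda_ie_i$ has eigenvalues $\pm\varkappa_i$ on $\mathbb V$, and $\Lambda=\sum\Lambda_i$. Because $\sum\varkappa_i=0$, the operator $\operatorname{ad}\Lambda$ is diagonalisable over the field of rational functions in the $\varkappa_i$, with eigenvalues $0$ and $\pm2\varkappa_i$.

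Since $Z(2\varkappa_i)=64z$, the operator $Z(\operatorname{ad}\Lambda)/(64z)$ is a projector of $\mathfrak g$. Its kernel is $\mathfrak c=\ker\operatorname{ad}\Lambda$; call its image $\mathfrak m$. The operator $\operatorname{ad}Q$ preserves both summands. It is invertible on $\mathfrak m$ because $(\operatorname{ad}Q)^2=\operatorname{ad}\Lambda$.

Work with series graded by the weight of their coefficients in $\mathcal A$. There is an even series $T$ with values in $\mathfrak m$, without constant term and of total weight $0$, such that
$$e^{\operatorname{ad}T}\mathcal L=\mathcal D+Q+H,\qquad H\text{ with values in }\mathfrak c .$$
Indeed, in each weight $j$ the equation reads $[T_j,Q]+(\text{known terms})=H_j$, and it determines $T_j$ and $H_j$.

Over the same field, $\mathfrak c$ is spanned by the $\Lambda_i$ and two odd vectors. On these vectors $\Lambda_i$ acts by $\varkappa_i$ for all $i$, or by $-\varkappa_i$ for all $i$. Hence
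$$C(\varphi)=\mathbf f(\varphi)+\mathbf e(\lambda\varphi)=\sum\varphi_i\Lambda_i$$
commutes with $\mathfrak c$ whenever $\operatorname{tr}(\psi\varphi)=0$. By (5), this holds for
$$C_1=C(\tfrac12),\qquad C_5=8\,C(\lambda\nu-\tfrac23c\lambda),$$
which have weights $1$ and $5$.

Let $C=C_{n_0}$ with $n_0\in\{1,5\}$. Then $X=e^{-\operatorname{ad}T}C$ satisfies $[\mathcal L,X]=0$ and has constant term $C$. By homogeneity, its coefficients lie in $\mathcal A[\mu]((z^{-1}))$.

**Locality.** By Lemma 3, $X=X(v,\chi,y)$, where (3) holds and $Av=64z\,\mathcal Dy$. The weights of $v,\chi,y$ are $n_0-1$, $n_0-\frac72$ and $n_0-5$. So they contain no positive powers of $z$, and we can write
$$v=\sum_{j\ge0}v_{n_0+6j}(64z)^{-j},\qquad y=y_*+\sum_{j\ge0}y_{n_0+6j}(64z)^{-j-1}.$$
For $n_0=1$ we have $y_*=0$ and $v_1=\frac12$, so $Av_1=\Phi'$. For $n_0=5$ we have $y_*=\frac12$, and (3) gives the $v_5$ of Example 1. No other coefficient of $v$, $\chi$ or $y$ has a constant term.

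The relation $Av=64z\,\mathcal Dy$ gives $Av_n=\mathcal Dy_n$. Equations (3) do not involve $z$, so they hold coefficientwise and give $Av_{n+6}=\mathcal R(\mathcal Dy_n)$. By induction, $K_n=Av_n=\mathcal Dy_n$.

For $n=n_0+6j$, take the polynomial parts in $z$ of $(64z)^j(v,\chi,y)$. They still solve (3). Let $M_n$ be twice the corresponding element of Lemma 3. By (6), $[\mathcal L,M_n]=-K_n\mathbf e$. This proves statement 1.

**Commutativity.** Each $K_n$ is thus a Lax field with constant term $2(64z)^jC_{n_0}$. These constant terms commute, and $[K_n,K_m]$ is independent of $z$. Lemma 4 gives statement 2.

**Conservation laws.** For any variation $\delta$ of $\Phi$, there is an even series $J$ with
$$\delta H=e^{\operatorname{ad}T}\delta\mathcal L-\mathcal DJ+[J,Q+H].$$
Pair this with $C$. Invariance of the form and $[C,Q+H]=0$ give
$$\delta(C,H)=(X,\delta\mathcal L)-\mathcal D(C,J).$$
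If $\delta\mathcal L=[\mathcal L,M_m]$, then $(X,\delta\mathcal L)=\mathcal D(X,M_m)$. So every coefficient of $(C,H)$ in powers of $z$ is a conserved density. It is a polynomial by homogeneity.

The same formula shows that the variational derivative of $-(C,H)$ is
$$(X,\mathbf e)=\operatorname{tr}(p/\sigma)=\frac2z(3zp_2-cp_0)=\frac3{2z}(64z\,y+\mu v).$$
Apart from the constant $y_*$, the coefficients of $64z\,y+\mu v$ are the $y_n+\mu v_n$. Their linear parts begin with $u^{(n-1)}$, so they are linearly independent. This proves statement 3.

**Completeness.** Let $P$ be a symmetry with linear part $W(\partial)\Phi$ and quadratic symbol $U_P$. The quadratic part of $[K,P]=0$ is
$$\Delta\,U_P=\big(W(k)+W(l)-W(k+l)\big)\,U .$$
Hence $W(k_1)+W(k_2)=W(-k_3)$ on the conic $E=0$. By the symmetries of the conic, the even and odd parts of $W$ satisfy this separately, for every ordering of the $k_i$. This forces the even part to vanish.

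Write the odd part as $g_1(Z)k+g_3(Z)k^3+g_5(Z)\omega(k)$, with polynomials $g_i$. On the conic,
$$0=\sum W(k_i)=3k_1k_2k_3\,g_3(Z),$$
so $g_3=0$. The linear parts of $K_{6j+1}$ and $K_{6j+5}$ have symbols $Z^jk$ and $Z^j\omega$. Subtracting a combination of these flows from $P$ and applying Lemma 1 proves statement 4. ∎

**Example 2.** Starting from $y_1=u$, equations (3) give $\chi=\Phi''+3u\Phi+\mu\Phi$. The first higher symmetry is $K_7=Av_7$, where
$$\begin{aligned}v_7={}&u^{(4)}+10uu''+5u'^2+10u^3+3\Phi\Phi'''-\Phi'\Phi''+6u\Phi\Phi'\\&+\mu(6u''+18u^2-3\Phi\Phi')+9\mu^2u .\end{aligned}$$

**Remark 2.** At $\mu=0$, statement 4 recovers the known absence of a third order symmetry [3]. Thus $[F,G]\ne0$, and (1) is not a combination of two flows of one hierarchy.

Nor can $\mu$ be removed by scalings, Galilean boosts and shifts of $u$. To see this, linearize (1) at a constant solution $(u,\xi)=(u_*,0)$. The bosonic and fermionic dispersion laws differ by $15u_*(u_*+\mu)k$. They coincide on two constant backgrounds if $\mu\ne0$, and on only one if $\mu=0$.

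## 4. Recursions

**Definition 5.** An operator is of *finite type* if, in the components $(\xi,u)$, it is a parity-preserving $2\times2$ matrix whose entries are finite sums of compositions of $\partial$, $\partial^{-1}$ and multiplications by elements of $\mathcal A$.

Such an operator need not be supersymmetric. The operator computed in [1] is of finite type. So is $\mathcal R$, acting on the pair $(Y,\mathcal DY)$.

**Theorem 2.** *For every $\mu\in\mathbb C$, the operator $\mathcal R$ is hereditary and is a recursion operator for each flow $K_n$. Every recursion operator of finite type for (1) is a polynomial in $\mathcal R$ with constant coefficients.*

*Proof.* Apply Lemma 4 to $K_n$ and $(64z-\mathcal R)Y$. It gives $\mathcal R[K_n,Y]=[K_n,\mathcal RY]$. Applied to $(64z-\mathcal R)Y_1$ and $(64z-\mathcal R)Y_2$, it gives the hereditary identity.

Now let $\mathcal S$ be a recursion operator of finite type. Its field-independent part is $\operatorname{diag}(g(\partial),\tilde g(\partial))$, where $g$ and $\tilde g$ are Laurent polynomials. Let $S$ and $\tilde S$ be the symbols of the degree one terms in its $(\xi,\xi)$ and $(\xi,u)$ entries. The degree one part of $\mathcal S_t=[\ell_K,\mathcal S]$ gives
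$$\Delta\,S=U\cdot\big(g(k)-g(k+l)\big),\qquad \Delta\,\tilde S=U\cdot\big(\tilde g(l)-g(k+l)\big).$$
The poles of $S$ and $\tilde S$ lie on $kl(k+l)=0$. Therefore $g(k)=g(k+l)=\tilde g(l)$ on the conic $E=0$.

By the symmetries of the conic, $\tilde g=g$, and $g$ takes the same value at all six points $\pm k_i$. Thus $g=\phi(Z)$ for a rational function $\phi$.

If $\mu\ne0$, every finite fibre of $Z$ contains a nonzero point. Since $g$ has no finite pole other than $0$, the function $\phi$ is a polynomial. Lemma 1 gives $\mathcal S=\phi(\mathcal R)$.

If $\mu=0$, then $\phi$ is a Laurent polynomial. Choose $j\ge 0$ such that $\phi_j(Z)=Z^j\phi(Z)$ is a polynomial. Lemma 1 gives $\mathcal S\mathcal R^j=\phi_j(\mathcal R)$.

Evaluate this identity at $\xi=0$, $u=u_*$, where $u_*$ is a nonzero constant. The $(u,u)$ entry of $\mathcal R$ becomes $(\partial^2+4u_*)^3$, while that of $\mathcal S$ becomes a Laurent polynomial in $\partial$. Hence $\phi$ has no pole at $0$, and again $\mathcal S=\phi(\mathcal R)$. ∎

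In particular, six is the least positive order of a recursion of finite type. At $\mu=0$, every such recursion of weight six is a multiple of $\mathcal R$.

**Example 3** (the Manin–Radul limit). The operator (2) is quadratic in $\mu$, with leading coefficient
$$9\,A\,\partial^{-1}(\partial\mathcal D+\Phi)\,\partial^{-1}.$$
This is nine times the Oevel–Popowicz recursion operator [7] for $\Phi_t=G$, in the form given in [3]. So the coefficient of $\mu^{2j}$ in $K_{6j+1}$ is $9^j$ times the Manin–Radul flow of order $2j+1$. The pencil thus joins the Tian–Liu hierarchy at $\mu=0$ to the whole Manin–Radul hierarchy at $\mu=\infty$.

## 5. Perturbations

The elements of $\mathcal A$ with the same weight as $G$ are spanned by $\Phi'''$, $u\Phi'$ and $u'\Phi$.

**Theorem 3.** *Let $a_0,a_1,a_2\in\mathbb C$. The equation*
$$\Phi_t=\tilde K:=F+a_0\Phi'''+a_1u\Phi'+a_2u'\Phi$$
*has a symmetry outside the span of $\Phi'$ and $\tilde K$ if and only if $a_1=a_2=3a_0$.*

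*Proof.* Sufficiency is Theorem 1. For necessity, put $\mu=a_0/5$ and write $\tilde K=K+a\,u\Phi'+b\,u'\Phi$. Its quadratic symbol is $\tilde U(k,l)=U(k,l)+ak+bl$.

Let $P$ be a further symmetry, with linear part $W(\partial)\Phi$. By Lemma 1, after subtracting multiples of $\tilde K$ and $\Phi'$, we may assume that $W\ne0$ and $d=\deg W\notin\{1,5\}$.

**The cubic obstruction.** Let $k,l,m$ be three symbol variables. Put $s=k+l+m$ and $\Omega_W=W(k)+W(l)+W(m)-W(s)$. Then $\Omega_\omega$ vanishes on the irreducible quadric
$$\Sigma_\mu:\quad s^2-(kl+lm+mk)+3\mu=0 .$$

The polynomial $\Omega_W$ does not vanish identically on $\Sigma_\mu$. Otherwise $k^d+l^d+m^d-s^d$ would vanish on the cone $\Sigma_0$. On this cone, $k,l,m,-s$ are the roots of an arbitrary polynomial $x^4+\beta x+\gamma$.

- For odd $d$, the expression is the $d$-th power sum of these roots. By Waring's formula it is nonzero if $d\in3\mathbb Z_{\ge0}+4\mathbb Z_{\ge0}$. This covers every odd $d$ except $1$ and $5$.
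- For even $d>0$, permuting the roots would give $k^d=s^d$ on the cone. This fails when $k,l,m$ are the three cube roots of unity.
- For $d=0$, the expression equals $2$.

Let $\tilde t$ be the time of the flow $P$. Let $\mathsf e_1,\mathsf e_2,\mathsf e_3$ be the exponentials $\exp(kx+\omega(k)t+W(k)\tilde t)$ with wave numbers $k,l,m$, multiplied by independent constants whose squares are zero. Prescribe one of the two linear parts
$$(\xi,u)=(0,\ \mathsf e_1+\mathsf e_2+\mathsf e_3)\qquad\text{or}\qquad(\xi,u)=(\mathsf e_1,\ \mathsf e_2+\mathsf e_3).$$
In the second case the constant in $\mathsf e_1$ is odd.

For generic $k,l,m$, the component system of $\tilde K$ has a unique solution which is polynomial in the $\mathsf e_i$ and has this linear part. That solution also satisfies the flow of $P$. Indeed, the discrepancy solves the linearized equation and has no linear part, so it vanishes.

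Let $\Theta$ and $\Theta_P$ be the coefficients of $\mathsf e_1\mathsf e_2\mathsf e_3$ in the nonlinear terms of the two flows on this solution. Comparing the two equations gives $\Omega_W\Theta=\Omega_\omega\Theta_P$. The denominators of $\Theta$ and $\Theta_P$ are products of $\Delta(k,l)$, $\Delta(l,m)$ and $\Delta(k,m)$. On $\Sigma_\mu$ we have
$$E(k,l)=-ms,\qquad E(k+l,m)=kl,$$
so these denominators do not vanish identically there. We conclude that $\Theta=0$ on $\Sigma_\mu$.

**The bosonic limit.** Put $\varepsilon=a+b$. At $\xi=0$ the equation is
$$u_t=u^{(5)}+10uu'''+20u'u''+30u^2u'+5\mu(u'''+6uu')+\varepsilon uu' .$$
Its quadratic terms contribute $U_b(k,l)=(k+l)(10E(k,l)+\varepsilon)$. On $\Sigma_\mu$ the first choice of linear part gives
$$\begin{aligned}\Theta&=60s+\sum_{\rm cyc}U_b(k+l,m)\frac{U_b(k,l)}{\Delta(k,l)}\\&=60s+\sum_{\rm cyc}s\,(10kl+\varepsilon)\Big(-\frac2{kl}+\frac{\varepsilon}{5klms}\Big)=\frac{3\varepsilon(10\mu+\varepsilon)}{5klm}.\end{aligned}$$

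Now shift $u$ by a constant $u_*$ in this equation and in its symmetry $\mathcal DP|_{\xi=0}$. The shift replaces $\mu$ by $\mu+2u_*$, keeps $\varepsilon$, and adds a multiple of $u'$, which affects neither $\Delta$ nor $\Omega_\omega$.

The shifted symmetry has no constant term, because such a term would contribute a nonzero multiple of $10u'''+\cdots$ to the linear part of the commutator. By continuity, its $\Omega_W$ is not identically zero on $\Sigma_{\mu+2u_*}$ for small $u_*$. Hence $\varepsilon(10\mu+20u_*+\varepsilon)=0$ for all small $u_*$. It follows that $\varepsilon=0$.

**The fermionic equation.** Now $b=-a$, so $\tilde U(k,l)=U(k,l)+a(k-l)$. The second choice of linear part gives
$$\Theta=30k+15(l+m)+\sum_{l\leftrightarrow m}\tilde U(k+l,m)\frac{\tilde U(k,l)}{\Delta(k,l)}-\frac{2\,\tilde U(k,l+m)}{lm}.$$
At $a=0$ this vanishes on $\Sigma_\mu$, because the symmetry $K_7$ exists. Thus $\Theta=a\Theta_1+a^2\Theta_2$ on $\Sigma_\mu$, with $\Theta_1$ and $\Theta_2$ independent of $a$.

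By homogeneity, the vanishing of $\Theta$ persists when $\mu$ and $a$ are multiplied by a common factor. Dividing by this factor and letting it tend to zero, we get $a\Theta_1=0$ on $\Sigma_0$ with $\mu=0$.

On that cone, $l+m=s-k$, $l^2+m^2=-k^2-s^2$ and $lm=k^2-ks+s^2$. Therefore
$$\begin{aligned}lm\,\Theta_1&=\sum_{l\leftrightarrow m}\Big[\frac{(k+l-m)(2k+l)}{s}+\frac{(k-l)(k+l+s)}{k}\Big]-2(k-l-m)\\&=(3k-3s)+(3k+3s)-2(2k-s)=2(k+s).\end{aligned}$$
This is not identically zero on the cone. Hence $a=b=0$. ∎
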